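\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\PD}{\mathsf D}
\renewcommand{\O}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Radial Toda equations of type $A_n$]{Connection formulae for the radial Toda equations of type $A_n$ and their partners}
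\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest, Its, Kosmakov, Miyahara and Odoi found the asymptotics near $x=\infty$ for the radial Toda equation of type $A_2$ and for its singular ``partner''. We treat type $A_n$ for every $n$ and every signature $(p,q)$, without assuming anti-symmetry. The signatures label the connected components of the monodromy manifold. We prove an explicit large $x$ formula which remains valid at the singularities, and show that it holds exactly when $n$ Toeplitz determinants of the monodromy data are non-zero. In particular, we solve the connection problem for all real solutions of the radial Toda equation of type $A_n$. The amplitudes and phases at infinity are given by the Verblunsky coefficients of a discrete measure built from the data at zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main Results}

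In \cite{I,II}, Guest, Its, Kosmakov, Miyahara and Odoi studied the radial Toda equation of type $A_2$ and its partner
\begin{equation}\label{partner}
(v_0)_{xx}+\frac1x(v_0)_x=-2e^{-2v_0}-2e^{4v_0}.
\end{equation}
They showed that the two equations correspond to the two components of one monodromy manifold, and obtained the large $x$ asymptotics of $v_0$ away from its singularities. The extension to type $A_n$ is stated in \cite{II} as the goal of their project. It is the subject of this paper.

Let $n\ge1$, $N=n+1$ and $\omega=e^{2\pi i/N}$. We consider the system
\begin{equation}\label{toda}
\frac1x\Bigl(x\frac{(h_j)_x}{h_j}\Bigr)_x=4\Bigl(\frac{h_{j+1}}{h_j}-\frac{h_j}{h_{j-1}}\Bigr),\qquad h_{j+N}=h_j,\qquad h_0\cdots h_n=\pm1.
\end{equation}
A \emph{real solution} consists of real meromorphic functions on $\R_{>0}$, and a point is \emph{regular} if all $h_j$ are finite there. Near a regular point we write $h_j=\epsilon_je^{2w_j}$ with $\epsilon_j=\pm1$, and obtain
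\[
(w_j)_{xx}+\frac1x(w_j)_x=2\epsilon_j\epsilon_{j+1}e^{2(w_{j+1}-w_j)}-2\epsilon_{j-1}\epsilon_je^{2(w_j-w_{j-1})}.
\]
Equal signs give the \emph{radial Toda equation} of type $A_n$, and we call the other equations its \emph{partners}. They include \eqref{partner}, for which $h=(-e^{2v_0},1,-e^{-2v_0})$. For odd $n$ they include the tt*-Toda equation, for which $\epsilon_j=(-1)^j$. We do not impose the anti-symmetry $w_j+w_{n-j}=0$ assumed in \cite{I,II}.

The monodromy data of a solution, constructed in section \ref{direct}, consist of an $N$-dimensional space $\V$ with a Hermitian form, an isometry $T$ of $\V$, and a vector $\psi\in\V$. Put
\[
c_k=\langle T^k\psi,\psi\rangle,\qquad D_k=\det(c_{b-a})_{a,b=0}^{k-1},\qquad D_0=1.
\]
The \emph{monodromy manifold} $\M$ is the set of isomorphism classes of such data with $\det T=(-1)^n$ and $D_N=\pm1$. Since $\psi,\dots,T^n\psi$ is then a basis, a point of $\M$ is determined by $c_0,\dots,c_N$. On the subset $\M^\circ=\{D_1\cdots D_n\ne0\}$ we define
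\[
\varsigma=\sgn(D_nD_N),\qquad r_k=\frac{(-1)^k}{D_k}\det(c_{b-a+1})_{a,b=0}^{k-1}\quad(1\le k\le n).
\]
Up to sign and conjugation, the $r_k$ are the Verblunsky coefficients of the moment sequence $(c_k)$.

\begin{thm}\label{thm1}
\textup{(i)} Every local real solution of \eqref{toda} extends meromorphically to $\Re x>0$. The monodromy map is a bijection from the real solutions onto $\M$.

\textup{(ii)} $\M$ is a manifold of dimension $2n$. Its connected components are the sets $\M_{p,q}$, $p+q=N$, on which the form has signature $(p,q)$. A solution belongs to $\M_{p,q}$ if and only if exactly $p$ of the $h_j$ are positive at one, and then at every, regular point.

\textup{(iii)} $\M^\circ$ is open, has full measure, and contains $\M_{N,0}$. The map $(\varsigma,r_1,\dots,r_n)$ is a bijection from $\M^\circ$ onto $\{\pm1\}\times\{r\in\C:|r|\ne1\}^n$.
\end{thm}

For $n=1$, and for anti-symmetric solutions with $n=2$, the system \eqref{toda} reduces to Painlev\'e III. For the first case see \cite{FIKN,MY}. The second was treated by Kitaev \cite{Kit} and Kitaev--Vartanian \cite{KV} before \cite{I,II}. For general $n$, the connection formulae of Tracy--Widom \cite{TW} and Guest--Its--Lin \cite{GIL4} concern the special solutions of the tt*-Toda equation which decay at infinity. The space of monodromy data of that equation is studied by Guest--Ho \cite{GH}.

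Gavrylenko, Grassi and Hao \cite{GGH} proposed a complete large $x$ expansion of the generic tau function for all $n$, and studied its relation to the small $x$ expansion. They obtained it by a formal continuation from the decaying solutions. The function \eqref{tau} below has the shape of the leading terms of their series. We know of no earlier proof of such asymptotics beyond the Painlev\'e cases.

To state our formula, fix a point of $\M^\circ$ and let $\K=\{k:|r_k|>1\}$. For $1\le k,l\le n$ put
\begin{gather*}
s_k=\sin\frac{\pi k}N,\qquad A_{kl}=\frac{\sin^2\frac{\pi(k-l)}{2N}}{\sin^2\frac{\pi(k+l)}{2N}},\\
\chi_k=-\frac1{2\pi}\ln\bigl|1-|r_k|^2\bigr|,\qquad
\nu_k=\begin{cases}i\chi_k,&k\notin\K,\\ \frac12+i\chi_k,&k\in\K,\end{cases}
\end{gather*}
so that $e^{2\pi i\nu_k}=1-|r_k|^2$. Define the phases
\begin{equation}\label{phase}
\begin{aligned}
\vartheta_k(x)={}&4s_kx+\chi_k\ln(16s_k^3x)-\sum_{l\ne k}\chi_l\ln A_{kl}\\
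&-\arg r_k+\arg\Gamma(1-\nu_k)+\frac\pi4-\frac\pi2\Re\nu_k
\end{aligned}
\end{equation}
and $\vartheta_{kj}=\vartheta_k+(2j+1)\pi k/N$. For $j\in\Z$ let
\begin{equation}\label{tau}
\tau_j(x)=\sum_{m_1,\dots,m_n}\ \prod_{k\notin\K}\Bigl(\frac{\chi_k}{16s_k^3x}\Bigr)^{|m_k|/2}\prod_{k<l}A_{kl}^{m_km_l}\ \exp\Bigl(i\sum_km_k\vartheta_{kj}(x)\Bigr),
\end{equation}
where $m_k\in\{\pm\frac12\}$ for $k\in\K$ and $m_k\in\{0,\pm1\}$ for $k\notin\K$. If $r_k=0$, only $m_k=0$ contributes. This finite sum is real for $x>0$.

\begin{thm}\label{thm2}
\textup{(i)} Let $h$ be a real solution with monodromy data in $\M^\circ$. For every $B>0$ there is $x_0$ such that
\begin{equation}\label{main}
h_j(x)=\varsigma\,\frac{\tau_j(x)+\O(x^{-1})}{\tau_{j-1}(x)+\O(x^{-1})}
\end{equation}
in the half-strip $\mathbb S=\{\Re x>x_0,\ |\Im x|<B\}$. The error terms are holomorphic in $\mathbb S$ and their bounds are uniform in all of $\mathbb S$.

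\textup{(ii)} Conversely, suppose that a real solution satisfies \eqref{main} for real $x\to\infty$, with errors $o(1)$, for some sign $\varsigma$ and some numbers $r_k$ with $|r_k|\ne1$. Then its monodromy data lie in $\M^\circ$.
\end{thm}

\begin{rem}
No neighbourhoods of the singularities are removed in \eqref{main}, so the formula also locates them. At a pole of $h_j$ we have $\tau_{j-1}=\O(x^{-1})$. Conversely, fix $c>0$. By Rouch\'e's theorem, every large real zero of $\tau_{j-1}$ at which $|\tau_{j-1}'|,|\tau_j|\ge c$ lies within $\O(x^{-1})$ of a real simple pole of $h_j$.
\end{rem}

The next theorem expresses the monodromy data through the behaviour at $x=0$.

\begin{thm}\label{thm3}
Let $\epsilon_j=\pm1$ and $\gamma_j,\rho_j\in\R$ be $N$-periodic, with $\sum_0^n\gamma_j=\sum_0^n\rho_j=0$ and $\gamma_j-\gamma_{j+1}<1$ for all $j$. There is a unique real solution with
\begin{equation}\label{zero}
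h_j(x)=\epsilon_je^{2\rho_j}x^{2\gamma_j}(1+o(1)),\qquad x\to0.
\end{equation}
Its monodromy data are $c_k=\sum_{j=0}^n\mu_jz_j^k$, where
\begin{equation}\label{mu}
z_j=e^{2\pi i(j+\gamma_j)/N},\qquad
\mu_j=\frac{\epsilon_je^{2\rho_j}N^{2\gamma_j}}{(2\pi)^n}\prod_{l=1}^n\Gamma\Bigl(\frac{l+\gamma_j-\gamma_{j-l}}N\Bigr)^2.
\end{equation}
Thus, with $\mu_I=\prod_{j\in I}\mu_j\prod_{j,l\in I,\,j<l}|z_j-z_l|^2$ for $I\subset\{0,\dots,n\}$,
\begin{equation}\label{conn}
D_k=\sum_{|I|=k}\mu_I,\qquad\text{and, on $\M^\circ$,}\qquad r_k=\frac{(-1)^k}{D_k}\sum_{|I|=k}\mu_I\prod_{j\in I}z_j .
\end{equation}
These solutions are exactly those for which $T$ has $N$ distinct eigenvalues of modulus one.
\end{thm}

For the radial Toda equation no solution is left out.

\begin{cor}\label{cor1}
Every real solution of the radial Toda equation of type $A_n$ with $\sum w_j=0$ is smooth on $\R_{>0}$ and satisfies
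\begin{align*}
w_j(x)&=\gamma_j\ln x+\rho_j+o(1),&&x\to0,\\
w_j(x)&=-\sum_{k=1}^n\sqrt{\frac{\chi_k}{4s_kx}}\,\sin\Bigl(\vartheta_k(x)+\frac{2\pi jk}N\Bigr)+\O(x^{-1}),&&x\to\infty.
\end{align*}
The connection formulae are \eqref{phase}, \eqref{mu}, \eqref{conn} with $\epsilon_j=1$. They give a bijection from the pairs $(\gamma,\rho)$ of Theorem \ref{thm3} onto the polydisc $|r_1|,\dots,|r_n|<1$.
\end{cor}

For anti-symmetric solutions with $n=2$ this is the main theorem of \cite{I}. For \eqref{partner} the condition $D_1D_2\neq0$ is also automatic, and we obtain a uniform version of \cite[Theorem 1.2]{II}.

\begin{cor}\label{cor2}
Every real solution of \eqref{partner} has $D_1=D_2<0$, and
\begin{gather*}
e^{2v_0(x)}=\frac{1+\sin\vartheta(x)}{2-\sin\vartheta(x)}+\O(x^{-1}),\\
\vartheta(x)=-2\sqrt3x-\chi_1\ln(24\sqrt3x)+\arg r_1-\arg\Gamma(\tfrac12-i\chi_1)-\frac\pi6,
\end{gather*}
uniformly for all large real $x$. The large singularities of $v_0$ correspond one-to-one to the large roots of $\sin\vartheta=-1$, and lie within $\O(x^{-1})$ of them.
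\end{cor}

Two questions are not settled here. Theorem \ref{thm2}(ii) shows that \eqref{main} fails at every point of the null set $\M\setminus\M^\circ$, but we do not determine what replaces it there. Also, the tt*-Toda equation with even $n$ is not among the partner equations above, and we do not treat it.

The proof of Theorem \ref{thm2} uses the Deift--Zhou method \cite{DZ}, with the parametrices with poles of Bothner--Its \cite{BI} and \cite{II}. As in \cite{DDT}, all solutions of the linear system are generated from one subdominant solution. The step which makes general $n$ tractable is to orthogonalize its rotations. This produces sectional solutions of Beals--Coifman type \cite{BC} whose jumps are the Szeg\H o recursion, so that the local analysis is $2\times2$ in every rank. The proof of Theorem \ref{thm1}(i) adapts the loop group method of \cite{GIL3}.

\section{Direct Monodromy Problem}\label{direct}

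\subsection{The Lax Pair}

Let $\e_j$, $j\in\Z/N$, be the standard basis of $\C^N$, and let $\one=\sum\e_j$. Define $\Pi$ by $(\Pi v)_j=v_{j+1}$, and put
\[
d=\diag(\omega^j),\qquad H=\diag(h_j),\qquad P=\tfrac12H_xH^{-1},\qquad Q=H\Pi^{-1}H^{-1}.
\]
Equation \eqref{toda} reads $(xP)_x=2x[\Pi,Q]$. It is the compatibility condition of the following form of Mikhailov's Lax pair \cite{Mik}:
\begin{equation}\label{lax}
\begin{cases}
\zeta\Psi_\zeta=-xL\Psi,\qquad L=\zeta^{-1}\Pi+P+\zeta Q,\\
\Psi_x=(\zeta^{-1}\Pi+P-\zeta Q)\Psi.
\end{cases}
\end{equation}
Here $\zeta$ lies on the universal cover of $\C^*$. We write $F^\dagger(\zeta)=F(1/\bar\zeta)^*$, where $\arg(1/\bar\zeta)=\arg\zeta$.

On an interval of regular points, let $\V$ be the space of vector solutions of \eqref{lax}. Define
\[
(T\phi)(\zeta)=d\,\phi(\omega^{-1}\zeta),\qquad\langle\phi_1,\phi_2\rangle=\frac1N\phi_2^\dagger H^{-1}\phi_1.
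\]
Since $d^{-1}\Pi d=\omega\Pi$ and $d^{-1}Qd=\omega^{-1}Q$, the operator $T$ acts on $\V$. Since $\Pi^*=H^{-1}QH$ and $Q^*=H^{-1}\Pi H$, the pairing is independent of $\zeta$ and $x$. It is a Hermitian form with the signature of $H$, and $T$ preserves it.

\subsection{The Subdominant Solution}

The substitution $\phi=Hu$, $\xi=x\zeta$ turns the first equation of \eqref{lax} into
\begin{equation}\label{ueq}
\xi u_\xi=-(\xi\Pi^{-1}+g+\xi^{-1}b\Pi)u,
\end{equation}
where $g=xP$ and $b=\diag(x^2h_{j+1}/h_j)$. The operator $T$ acts on its solutions by the same formula.

\begin{lem}\label{sub}
Let $g,b$ be complex diagonal matrices with $\operatorname{tr}g=0$.
\begin{enumerate}
\item Equation \eqref{ueq} has a unique solution with $u=e^{-\xi}(\one+\O(\xi^{-1}))$ as $\xi\to+\infty$. It is holomorphic in $(g,b)$, and the expansion holds for $|\arg\xi|<\pi+\pi/N$.
\item The matrix $U=(u,Tu,\dots,T^nu)$ has determinant $\det(\omega^{ja})_{j,a=0}^n$, and $\det T=(-1)^n$. If two such systems give the same characteristic polynomial of $T$, then the ratio $U\tilde U^{-1}$ of their matrices is holomorphic on $\C^*\cup\{\infty\}$ and equals $I$ at $\infty$.
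\item If $b=0$, the eigenvalues of $T$ are $e^{2\pi i(j+g_j)/N}$, $0\le j\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The formal solutions are $e^{-\omega^{-a}\xi}(d^a\one+\O(\xi^{-1}))$, $0\le a\le n$. No powers of $\xi$ occur because $\operatorname{tr}g=0$. By the general theory \cite{FIKN,Was}, they are the expansions of a fundamental system $u_0,\dots,u_n$ in a small sector about any given ray, holomorphically and locally uniformly in the parameters. On the positive axis $e^{-\xi}$ is strictly the smallest exponential, which gives existence and uniqueness.

Suppose that the expansion of $u$ holds for $0\le\arg\xi<\varphi$, where $0<\varphi<\pi+\pi/N$, and write $u=\sum p_au_a$ near $\arg\xi=\varphi$. In the range $0<\arg\xi<\pi+\pi/N$, the $a$-th exponential ($a\geq1$) dominates $e^{-\xi}$ for $\arg\xi<\pi a/N$ and is dominated by it for $\arg\xi>\pi a/N$. Hence $p_a=0$ whenever $\pi a/N\ge\varphi$, and $p_0=1$. So the expansion extends past $\varphi$. Negative arguments are treated in the same way.

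(2) By (1), $T^au=e^{-\omega^{-a}\xi}(d^a\one+\O(\xi^{-1}))$ for $|\arg\xi-2\pi a/N|<\pi+\pi/N$. For each direction there are $N$ consecutive integers $a=l,\dots,l+n$ satisfying this inequality. We call them a \emph{window} for that direction. The system is traceless, so $\det(T^lu,\dots,T^{l+n}u)$ can be computed at infinity. The cases $l=0,1$ give the two determinants. This matrix equals $UM^l$, where $M$ is the companion matrix of $T$. Thus $U\tilde U^{-1}=(UM^l)(\tilde UM^l)^{-1}$ is single-valued and tends to $I$ in every direction.

(3) Put $\sigma_m=m+g_m$ for $m\in\Z$. If these numbers are distinct, the series $\sum_{m\ge j}f_m\xi^{m-\sigma_j}\e_m$ with $f_j=1$ and $(\sigma_m-\sigma_j)f_m=-f_{m-1}$ is an eigenvector with the stated eigenvalue. The general case follows by continuity.
\end{proof}

We set $\psi(\zeta,x)=Hu(x\zeta)$. By compatibility,
\[
x\bigl(\psi_x-(\zeta^{-1}\Pi+P-\zeta Q)\psi\bigr)=x\psi_x-\zeta\psi_\zeta-2x(\zeta^{-1}\Pi+P)\psi
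\]
solves the $\zeta$-equation. It is $e^{-x\zeta}\O(\zeta^{-1})$ as $\zeta\to+\infty$, so it vanishes. Hence $\psi\in\V$. Lemma \ref{sub}(2) gives $D_N=\det H$, so we have obtained a point of $\M$.

We shall use two asymptotic formulae. The first is
\begin{equation}\label{atinf}
T^a\psi=e^{-x\omega^{-a}\zeta}\bigl(Hd^a\one+\O(\zeta^{-1})\bigr),\qquad\zeta\to\infty,\quad\Bigl|\arg\zeta-\frac{2\pi a}N\Bigr|<\pi+\frac\pi N.
\end{equation}
For the second, insert \eqref{atinf} at the point $1/\bar\zeta$ into $\langle\phi,T^a\psi\rangle$ and solve for $\phi\in\V$. This gives
\begin{equation}\label{at0}
\phi(\zeta)=\sum_a\langle\phi,T^a\psi\rangle\,e^{x\omega^a/\zeta}\bigl(d^a\one+\O(\zeta)\bigr),\qquad\zeta\to0,
\end{equation}
where $a$ runs over any window for $\arg\zeta$.

\subsection{The Monodromy Manifold}\label{manifold}

The signature is locally constant on $\M$. The set $\M_{p,q}$ is the quotient of
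\[
\{(T,\psi)\in U(p,q)\times\C^N:\ \det T=(-1)^n,\ D_N=\pm1\}
\]
by $U(p,q)$. The action is free and proper because $\psi,\dots,T^n\psi$ is a basis. So $\M_{p,q}$ is a real analytic manifold of dimension $(N^2-1)+(2N-1)-N^2=2n$.

It is also connected. Indeed, $T$ ranges over a coset of the connected group $SU(p,q)$, in which the matrices without a cyclic vector form an algebraic subset of codimension at least $3$. For every other $T$, the cyclic vectors form the complement of a complex hypersurface, which is connected. The condition $D_N=\pm1$ only fixes a positive scalar factor in $\psi$.

On $\M^\circ$, let $\Phi_0,\dots,\Phi_N$ be the monic orthogonal polynomials for the form $(z^a,z^b)=c_{a-b}$. Put $\Phi_k^*(z)=z^k\overline{\Phi_k(1/\bar z)}$, and $\kappa_k=(\Phi_k,\Phi_k)=D_{k+1}/D_k$ for $k\le n$. Then $\Phi_k(0)=r_k$. The polynomial $\Phi_k-z\Phi_{k-1}$ has degree less than $k$ and is orthogonal to $z,\dots,z^{k-1}$, so it is a multiple of $\Phi_{k-1}^*$. Thus the Szeg\H o recursion \cite{Sim} holds without any positivity assumption:
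\begin{equation}\label{szego}
\Phi_k=z\Phi_{k-1}+r_k\Phi_{k-1}^*,\qquad\Phi_k^*=\Phi_{k-1}^*+\bar r_kz\Phi_{k-1},\qquad\kappa_k=(1-|r_k|^2)\kappa_{k-1}.
\end{equation}
In particular $|r_k|\ne1$ for $k\le n$. The polynomial $\Phi_N$ is the characteristic polynomial of $T$, so the recursion holds for $k=N$ with $r_N=-1$ and $\kappa_N=0$.

Conversely, $r_k\kappa_{k-1}=-(z\Phi_{k-1},1)$ equals $-c_k$ plus a function of $c_0,\dots,c_{k-1}$. So any real $c_0\ne0$, any $r_1,\dots,r_n$ off the unit circle, and $r_N=-1$ determine $c_1,\dots,c_N$. The resulting form on polynomials of degree at most $N$ has kernel $\C\Phi_N$. Multiplication by $z$ is then an isometry of $\C[z]/(\Phi_N)$ with determinant $(-1)^n$. Finally, $c_0$ is fixed by $\kappa_0\cdots\kappa_n=\pm1$ and $\sgn\kappa_n=\varsigma$.

This proves the bijection in Theorem \ref{thm1}(iii). The signs of the $\kappa_k$ are arbitrary, so the analytic function $D_1\cdots D_n$ does not vanish identically on any component. It is positive on $\M_{N,0}$. Hence part (iii) is proved, and part (ii) will follow from part (i).

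\section{Inverse Monodromy Problem and Asymptotics near $x=\infty$}

\subsection{Solvability for All Monodromy Data}

Fix a point of $\M$. Let $C=(c_{b-a})_{a,b=0}^n$ and let $M$ be the companion matrix of $T$, so that $M^*CM=C$. Since $\det T=(-1)^n$, Lemma \ref{sub}(3) provides a traceless $g$ such that \eqref{ueq} with $b=0$ has the same $M$. Let $U_0$ be its matrix $U$, and let $U_0^\sharp(\xi)=U_0(\bar\xi)^*$. For $\Re x>0$ put
\[
G(\zeta,x)=\frac1NU_0(x\zeta)\,C^{-1}\,U_0^\sharp(x/\zeta).
\]
From $dU_0(\omega^{-1}\xi)=U_0(\xi)M$ we get $dG(\omega^{-1}\zeta)d^{-1}=G(\zeta)$, so $G$ is single-valued on $\C^*$. Also $\det G=\pm1$, and $G^\dagger=G$ for real $x$. We look for a Birkhoff factorization
\begin{equation}\label{birk}
G_-\,G\,G_+=H^{-1},\qquad G_-(\infty)=G_+(0)=I,
\end{equation}
with $H$ independent of $\zeta$, and with $G_-$ and $G_+$ holomorphic and invertible on $\C^*\cup\{\infty\}$ and on $\C$ respectively. It is unique if it exists.

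Let $\mathcal N(x)$ be the space of row vectors $f$, holomorphic on $\C^*\cup\{\infty\}$, such that $f(\infty)=0$ and $fG$ is holomorphic at $0$. This is the kernel of a Toeplitz operator of index zero which is holomorphic in $x$, and \eqref{birk} exists exactly when $\mathcal N(x)=0$. The next lemma is an analogue of the generic transversality of Segal--Wilson \cite{SW}.

\begin{lem}
The factorization \eqref{birk} exists outside a discrete subset of $\Re x>0$, and $H$ is meromorphic in $\Re x>0$.
\end{lem}

\begin{proof}
By the analytic Fredholm theorem it suffices to find one $x$ with $\mathcal N(x)=0$. Suppose there is none. Near a point where $\dim\mathcal N(x)$ is minimal, choose a non-zero $f\in\mathcal N(x)$ holomorphic in $x$. The map $f\mapsto f(\omega^{-1}\zeta)d^{-1}$ has order $N$ and preserves $\mathcal N(x)$, so we may take $f$ to be an eigenvector. Then, for some fixed $l$, the coefficients of $\zeta^m$ in $f$ and in $fG$ are multiples of $\e_{l-m}^T$.

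Put $\partial_\pm=\frac12(x\partial_x\pm\zeta\partial_\zeta)$ and $\nabla f=\partial_+f-f(g+x\zeta\Pi^{-1})$, so that $(\nabla f)G=\partial_+(fG)$. Let $F$ be the matrix with rows $f,\nabla f,\dots,\nabla^nf$. Let $c(x)\zeta^{-a}\e_{l+a}^T$, with $a\ge1$ and $c\not\equiv0$, be the leading term of $f$ at infinity. Each application of $\nabla$ multiplies the leading term on the right by $-x\zeta\Pi^{-1}$. So, where $c(x)\neq0$, we have $\det F\sim c'\zeta^{Nn/2-Na}$ at infinity with $c'\ne0$.

Each column of $FG$ contains only non-negative powers of $\zeta$ from a single residue class mod $N$, and these classes are distinct. So $\det F=\pm\det(FG)=\O(\zeta^{Nn/2})$ at $0$. Thus $\zeta^{-Nn/2}\det F$ is a non-zero entire function vanishing at infinity, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}\textup{(i)}]
For real $x$, uniqueness in \eqref{birk} shows that $G_+=G_-^\dagger$, that $G_-$ has the cyclic symmetry of $G$, and that $H$ is real and diagonal. Also $\det H=\pm1$. Put
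\[
\Psi=HG_-U_0(x\zeta)=NG_+^{-1}U_0^\sharp(x/\zeta)^{-1}C.
\]
Using the first expression at $\infty$ and the second at $0$, we find by Liouville's theorem that
\[
(\partial_+\Psi)\Psi^{-1}=-x\zeta Q,\qquad(\partial_-\Psi)\Psi^{-1}=x(P+\zeta^{-1}\Pi).
\]
This is \eqref{lax}, so $H$ solves \eqref{toda}. The first column of $\Psi$ is $\psi$, and we have $T\Psi=\Psi M$ and $\Psi^\dagger H^{-1}\Psi=NC$. So $H$ has the prescribed data on every interval of regular points.

Conversely, take any local solution with these data, and let $\Psi=(\psi,\dots,T^n\psi)$. By Lemma \ref{sub}(2), $\Psi=HG_-U_0(x\zeta)$ with $G_-$ holomorphic on $\C^*\cup\{\infty\}$ and $G_-(\infty)=I$. The identity $\Psi^\dagger H^{-1}\Psi=NC$ becomes $G_-GG_-^\dagger=H^{-1}$. So this solution is the one just constructed.
\end{proof}

\subsection{The Riemann-Hilbert Problem}

We now assume that the data lie in $\M^\circ$ and that $x>0$ is regular. Put
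\[
\psi_k^+=\Phi_k^*(T)\psi,\qquad\psi_k^-=T^{-k}\Phi_k(T)\psi,\qquad0\le k\le n.
\]
Then $\psi_k^\pm-\psi$ is a combination of $T^{\pm1}\psi,\dots,T^{\pm k}\psi$, and $\langle\psi_k^\pm,T^{\pm a}\psi\rangle=\kappa_k\delta_{a0}$ for $0\le a\le k$. By \eqref{szego},
\begin{equation}\label{rec}
\psi_k^+=\psi_{k-1}^++\bar r_k\,T^k\psi_{k-1}^-,\qquad T^k\psi_k^-=T^k\psi_{k-1}^-+r_k\,\psi_{k-1}^+.
\end{equation}
Since $\Phi_N(T)=0$ and $r_N=-1$, we also have $\psi_n^+(\zeta)=\psi_n^-(e^{-2\pi i}\zeta)$.

\begin{lem}\label{sect}
Uniformly in closed subsectors,
\begin{align*}
\psi_k^\pm&=e^{-x\zeta}\bigl(H\one+\O(\zeta^{-1})\bigr),&&\zeta\to\infty,\quad\tfrac{\pi k}N<\pm\arg\zeta<\pi+\tfrac\pi N,\\
\psi_k^\pm&=e^{x/\zeta}\bigl(\kappa_k\one+\O(\zeta)\bigr),&&\zeta\to0,\quad-\tfrac\pi N<\pm\arg\zeta<\tfrac{\pi(k+1)}N.
\end{align*}
For $k=0$ the first formula also holds near $\arg\zeta=0$. For $k=n$ the second also holds near $\pm\arg\zeta=\pi$.
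\end{lem}

\begin{proof}
Take the upper sign and let $\varphi=\arg\zeta$. In the first sector, $\cos(\varphi-2\pi a/N)>\cos\varphi$ for $1\le a\le k$, and the claim follows from \eqref{atinf}. In the second, apply \eqref{at0} with the $N$ integers nearest to $N\varphi/2\pi$, which include $0$. The terms with $1\le a\le k$ vanish. Those with $a<0$ or $a>k$ have $|\varphi|<|\varphi-2\pi a/N|\le\pi$, so they are exponentially smaller than the term $a=0$. For $k=n$ and $\varphi$ near $\pi$, use the window $\{0,\dots,n\}$. The lower sign is symmetric.
\end{proof}

Let $\eta_k=e^{i\pi k/N}$. Let $\Sigma$ be the curve $\varrho=e^{y+i\varphi(y)}$, $y\in\R$, where $\varphi(y)=y$ for $|y|\le\frac\pi{4N}$ and $\varphi(y)=\frac\pi{4N}\sgn y$ otherwise. The $2n$ curves
\[
\Sigma_k=\eta_k\Sigma,\qquad\Sigma_{-k}=\{\bar\zeta:\zeta\in\Sigma_k\},\qquad1\le k\le n,
\]
run from $0$ to $\infty$. They divide the plane into regions $S_0\supset\R_{>0}$, $S_{\pm1},\dots,S_{\pm(n-1)}$ and $S_n=S_{-n}\supset\R_{<0}$, where $\Sigma_{\pm k}$ separates $S_{\pm(k-1)}$ from $S_{\pm k}$.

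Fix $j$, let $\theta(\zeta)=\zeta^{-1}-\zeta$, and define a scalar function from the $j$-th components:
\[
Y(\zeta)=h_j^{-1}e^{-x\theta(\zeta)}\bigl(\psi_k^\pm(\zeta)\bigr)_j,\qquad\zeta\in S_{\pm k}.
\]
The two definitions in $S_n$ agree. The function $Y$ solves a Riemann-Hilbert problem with a shift: by \eqref{rec}, its jump at $\zeta\in\Sigma_{\pm k}$ involves $Y(\omega^{\mp k}\zeta)$. By Lemma \ref{sect}, $Y\to1$ at infinity, and $Y\to\kappa_k/h_j$ as $\zeta\to0$ in $S_{\pm k}$.

We work with this function for real $x$. All \emph{coefficients} in the relations below, however, are explicit functions of $x$ and the $r_k$. They are holomorphic in $x\in\mathbb S$, and their estimates are uniform there.

\subsection{Global Parametrix}

Let
\[
\delta(\zeta)=\prod_{k=1}^n\Bigl(\frac{\zeta-\eta_k}{\zeta-\eta_{-k}}\Bigr)^{\nu_k},\qquad\delta(\infty)=1,
\]
where the $k$-th factor is cut along the part of $\Sigma_k\cup\Sigma_{-k}$ in the unit disc. On crossing this cut from $S_{\pm(k-1)}$ to $S_{\pm k}$, the function $\delta$ is multiplied by $e^{2\pi i\nu_k}=\kappa_k/\kappa_{k-1}$. Its limit at $0$ in $S_0$ is $\exp\bigl(-2\pi i\sum\nu_k(1-k/N)\bigr)$, which has modulus $|\kappa_0|$ because $|\kappa_0\cdots\kappa_n|=1$. Also $\varsigma=(-1)^{|\K|}\sgn\kappa_0$. So $R=Y/\delta$ satisfies
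\begin{equation}\label{R0}
R(\infty)=1,\qquad R(0)=\frac\varsigma{h_j}\prod_{k\in\K}\eta_k^{-1}.
\end{equation}

Let $k>0$ and $\zeta=\eta_k\varrho\in\Sigma_k$. The point $\omega^{-k}\zeta=\eta_{-k}\varrho$ lies in $S_{-(k-1)}$ if $|\varrho|>1$ and in $S_{-k}$ if $|\varrho|<1$. In the first case we use \eqref{rec}. In the second we use its consequence $\psi_k^+=(1-|r_k|^2)\psi_{k-1}^++\bar r_kT^k\psi_k^-$. Both give
\[
R_+(\zeta)-R_-(\zeta)=q(\zeta)R(\omega^{-k}\zeta),\qquad q=\bar r_k\,\omega^{jk}\,\frac{\delta(\omega^{-k}\zeta)}{\delta_+(\zeta)}\,e^{2is_kx(\varrho+1/\varrho)},
\]
where $+$ denotes the side $S_k$. On $\Sigma_{-k}$ the same holds with $k,\bar r_k,s_k$ replaced by $-k,r_k,-s_k$.

Fix a small disc $\cU$ centred at $\varrho=1$, and put $\cU_{\pm k}=\eta_{\pm k}\cU$. Since $\Im(\varrho+1/\varrho)=(|\varrho|-|\varrho|^{-1})\sin\arg\varrho$, there is $c>0$ with
\begin{equation}\label{exp}
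q(\zeta)=\O\bigl(e^{-c|x|(|\zeta|+1/|\zeta|)}\bigr),\qquad\zeta\in\Sigma_{\pm k}\setminus\cU_{\pm k}.
\end{equation}

\subsection{Local Parametrices}

Fix $1\le k\le n$, write $\nu=\nu_k$, $r=r_k$, and put
\[
\alpha=\frac{r\,\Gamma(1+\nu)}{i\sqrt{2\pi}},\qquad\beta=-\frac{\bar r\,e^{-i\pi\nu}\Gamma(1-\nu)}{\sqrt{2\pi}}.
\]
Then $\alpha\beta=\nu$. In terms of the parabolic cylinder functions $\PD_\nu$, define
\begin{align*}
F_1&=\begin{pmatrix}\PD_\nu(t)\\ \beta\PD_{\nu-1}(t)\end{pmatrix},&
F_2&=e^{-i\pi\nu/2}\begin{pmatrix}-i\alpha\PD_{-\nu-1}(-it)\\ \PD_{-\nu}(-it)\end{pmatrix},\\
\hat F_1&=e^{i\pi\nu}\begin{pmatrix}\PD_\nu(-t)\\ -\beta\PD_{\nu-1}(-t)\end{pmatrix},&
\hat F_2&=e^{i\pi\nu/2}\begin{pmatrix}i\alpha\PD_{-\nu-1}(it)\\ \PD_{-\nu}(it)\end{pmatrix}.
\end{align*}
We recall from \cite[Chapter XVI]{WW} that $\PD_p(t)=t^pe^{-t^2/4}(1+\O(t^{-2}))$ for $|\arg t|<3\pi/4$, and that
\[
\PD_p(t)=e^{\pm i\pi p}\PD_p(-t)+\frac{\sqrt{2\pi}}{\Gamma(-p)}e^{\pm i\pi(p+1)/2}\PD_{-p-1}(\mp it).
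\]
These give
\begin{gather}
\hat F_1=F_1+\bar rF_2,\qquad\hat F_2=F_2+rF_1,\label{modelrec}\\
F_1,\hat F_1\sim t^\nu e^{-t^2/4}\begin{pmatrix}1\\ \beta/t\end{pmatrix},\qquad
F_2,\hat F_2\sim t^{-\nu}e^{t^2/4}\begin{pmatrix}\alpha/t\\1\end{pmatrix}.\label{modelas}
\end{gather}
In \eqref{modelas} each entry has relative error $\O(t^{-2})$. The formulae for $F_1,\hat F_1,F_2,\hat F_2$ hold when $\arg t$ is within $5\pi/8$ of $0,\pi,\frac\pi2,-\frac\pi2$ respectively. Applying \eqref{modelrec} and \eqref{modelas} in each quadrant, and then Liouville's theorem, we get $\det(F_1,F_2)=1$.

For $\varrho\in\cU$ put $t=2e^{i\pi/4}\sqrt{s_kx}\,(\varrho^{1/2}-\varrho^{-1/2})$. Define a holomorphic row vector $v=(v_1,v_2)$ by
\[
vF_1=h_j^{-1}\bigl(\psi_{k-1}^+\bigr)_j(\eta_k\varrho),\qquad vF_2=h_j^{-1}\bigl(T^k\psi_{k-1}^-\bigr)_j(\eta_k\varrho).
\]
By \eqref{rec} and \eqref{modelrec}, the same identities hold with $\hat F_1,\hat F_2$ and $\psi_k^\pm$ in place of $F_1,F_2$ and $\psi_{k-1}^\pm$. If $\cU$ is small and $x_0$ is large, the four conditions
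\[
\eta_k\varrho\in S_{k-1},\qquad\eta_k\varrho\in S_k,\qquad\eta_{-k}\varrho\in S_{-(k-1)},\qquad\eta_{-k}\varrho\in S_{-k}
\]
place $t$ in the sectors listed for $F_1,\hat F_1,F_2,\hat F_2$ respectively. With the corresponding branches of $t^{\pm\nu}$, the functions
\[
V_1=\frac{t^\nu e^{-t^2/4-x\theta(\eta_k\varrho)}}{\delta(\eta_k\varrho)},\qquad
V_2=\omega^{-jk}\,\frac{t^{-\nu}e^{t^2/4-x\theta(\eta_{-k}\varrho)}}{\delta(\eta_{-k}\varrho)}
\]
are holomorphic and non-zero in $\cU$, because the branch points cancel. Put
\[
R_1=V_1v_1,\qquad R_2=V_2v_2,\qquad E_k=\frac{\beta V_1}{tV_2},\qquad E_{-k}=\frac{\alpha V_2}{tV_1}.
\]
Then $R_1,R_2$ are holomorphic in $\cU$, and $E_{\pm k}$ have at most simple poles at $\varrho=1$. We have
\begin{equation}\label{V}
\frac{V_1}{V_2}=\omega^{jk}e^{4is_kx}\,t^{2\nu}\,\frac{\delta(\eta_{-k}\varrho)}{\delta(\eta_k\varrho)}
=\omega^{jk}e^{4is_kx}\,t^{2\nu}\prod_{l=1}^n\Bigl|\frac{\varrho-\eta_{k+l}}{\varrho-\eta_{k-l}}\Bigr|^{2\nu_l}\qquad(\varrho>1).
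\end{equation}
So $V_1/V_2$ is $x^\nu e^{4is_kx}$ times a function of $\varrho$ alone, and on $\partial\cU$
\begin{equation}\label{Esize}
E_{\pm k}=\O(x^{\pm\Re\nu-1/2})=\O(1),\qquad\sup|E_k|\cdot\sup|E_{-k}|=\O(x^{-1}).
\end{equation}
Now \eqref{modelas} gives, on $\partial\cU$,
\begin{equation}\label{match}
\begin{pmatrix}R(\eta_k\varrho)\\R(\eta_{-k}\varrho)\end{pmatrix}
=\left[\begin{pmatrix}1&E_k\\E_{-k}&1\end{pmatrix}+\O(x^{-1})\right]\begin{pmatrix}R_1\\R_2\end{pmatrix}.
\end{equation}

\subsection{The $\tilde R$-problem}

Let $\tilde R=R$ outside the discs, and inside them let
\[
\tilde R(\eta_k\varrho)=R_1+E_kR_2,\qquad\tilde R(\eta_{-k}\varrho)=R_2+E_{-k}R_1.
\]
From now on the indices of poles run over $\pm1,\dots,\pm n$. Put $\varpi_k=\eta_k\res_{\varrho=1}E_k$. The function $\tilde R$ has at most simple poles at the $\eta_k$, with residues
\begin{equation}\label{X}
X_k=\varpi_kR_2(1),\qquad X_{-k}=\varpi_{-k}R_1(1)\qquad(k>0).
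\end{equation}
Its jump contour $\Lambda$ consists of the circles $\partial\cU_k$ and the curves $\Sigma_k\setminus\cU_k$. On the pieces with index $k$, its jump $J=\tilde R_+-\tilde R_-$ has the form
\begin{equation}\label{J}
J(\zeta)=p(\zeta)\tilde R(\zeta)+q(\zeta)\tilde R(\omega^{-k}\zeta).
\end{equation}
On $\Sigma_k$ we have $p=0$ and \eqref{exp}. On the circles the boundary values in \eqref{J} are taken from inside, and $p,q=\O(x^{-1})$. This follows from \eqref{match}, whose leading matrix has a bounded inverse by \eqref{Esize}. As $\tilde R$ is bounded away from its poles and tends to $1$ at infinity,
\begin{equation}\label{cauchy}
\tilde R(\zeta)=1+\sum_l\frac{X_l}{\zeta-\eta_l}+\mathcal CJ(\zeta),\qquad\mathcal CJ(\zeta)=\frac1{2\pi i}\int_\Lambda\frac{J(\zeta')\,d\zeta'}{\zeta'-\zeta}.
\end{equation}

Substitute \eqref{cauchy} into \eqref{J}. The Cauchy operator is bounded from $L^2(\Lambda)$ to $L^2$ of the circles and of the curves $\omega^{-k}\Sigma_k$. We therefore get a linear equation for $J$ whose operator differs from the identity by $\O(x^{-1})$. Its Neumann series gives
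\[
J=J_0+\sum_lX_lJ_l,
\]
where $J_0,J_l\in L^2(\Lambda)$ are holomorphic in $x\in\mathbb S$ and have norm $\O(x^{-1})$.

Call a quantity \emph{negligible} if it is an affine function of the $X_l$ whose coefficients are holomorphic and $\O(x^{-1})$ in $\mathbb S$, and write $\approx$ for equality up to such a quantity. We do not assume any bound on the $X_l$. Clearly $\mathcal CJ(\eta_k)\approx0$. Using \eqref{J} once more, together with the decay \eqref{exp} at $0$, we also get $\mathcal CJ(0)\approx0$.

Let $k>0$ and average $R_2=\tilde R(\eta_{-k}\varrho)-E_{-k}R_1$ over $\partial\cU$. The pole of \eqref{cauchy} at the centre has mean zero. The boundary values of $R_1$ are affine in the $X_l$ with coefficients bounded in $L^2$, so by \eqref{Esize} the mean of $\varpi_kE_{-k}R_1$ is negligible. The same argument applies with the roles of $R_1$ and $R_2$ exchanged. Hence \eqref{X} and \eqref{cauchy} give
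\begin{equation}\label{system}
X_k+\sum_lZ_{kl}X_l\approx\varpi_k\quad(k=\pm1,\dots,\pm n),\qquad R(0)\approx1-\sum_l\frac{X_l}{\eta_l},
\end{equation}
where $Z_{kl}=\varpi_k/(\eta_l-\eta_{-k})$ for $l\ne-k$, and $Z_{k,-k}=0$.

\subsection{Asymptotic Analysis}\label{asym}

Regard \eqref{system} as $2n+1$ homogeneous linear equations for the non-zero vector $(X,1)$. Their determinant vanishes. Since $Z$ and $\varpi$ are bounded, this says
\begin{equation}\label{det}
R(0)\bigl(\det(I+Z)+\O(x^{-1})\bigr)=\det(I+Z')+\O(x^{-1}),\qquad Z'_{kl}=Z_{kl}-\frac{\varpi_k}{\eta_l},
\end{equation}
with errors holomorphic in $\mathbb S$. The matrix $I+Z$ is never inverted, and this is why the result is uniform at the singularities.

Expand both determinants in principal minors. A minor containing both $k$ and $-k$ has the factor $\varpi_k\varpi_{-k}=\O(x^{-1})$. For any other index set $\mathcal I$, Cauchy's determinant formula gives
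\[
\det(Z_{kl})_{k,l\in\mathcal I}=\prod_{k\in\mathcal I}Z_{kk}\prod_{k,l\in\mathcal I,\ k<l}\Bigl|\frac{\eta_k-\eta_l}{\eta_k-\eta_{-l}}\Bigr|^2.
\]
The last factors equal $A_{|k|,|l|}$ if $kl>0$ and $A_{|k|,|l|}^{-1}$ if $kl<0$. For $l\ne-k$ we have $Z'_{kl}=\eta_k^{-1}Z_{kl}\eta_l^{-1}$. So the corresponding minors of $Z'$ are obtained by replacing each $Z_{kk}$ with $\omega^{-k}Z_{kk}$.

For $k>0$, letting $\varrho\downarrow1$ in \eqref{V} gives
\[
\frac{V_1}{V_2}(1)=\omega^{jk}e^{4is_kx}e^{i\pi\nu_k/2}(16s_k^3x)^{\nu_k}\prod_{l\ne k}A_{kl}^{-\nu_l}.
\]
Since $Z_{\pm k,\pm k}=\pm\varpi_{\pm k}/(2is_k)$ and $2s_kt'(1)=e^{i\pi/4}(16s_k^3x)^{1/2}$, we obtain
\begin{align*}
Z_{kk}&=\eta_k^{2j+1}\,\frac{\bar r_k\Gamma(1-\nu_k)}{\sqrt{2\pi}}\,e^{\frac{i\pi}4-\frac{i\pi\nu_k}2}(16s_k^3x)^{\nu_k-\frac12}e^{4is_kx}\prod_{l\ne k}A_{kl}^{-\nu_l},\\
Z_{-k,-k}&=\eta_k^{-2j-1}\,\frac{r_k\Gamma(1+\nu_k)}{\sqrt{2\pi}}\,e^{-\frac{i\pi}4-\frac{i\pi\nu_k}2}(16s_k^3x)^{-\nu_k-\frac12}e^{-4is_kx}\prod_{l\ne k}A_{kl}^{\nu_l}.
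\end{align*}
In particular, passing from $Z$ to $Z'$ replaces $j$ by $j-1$. By the reflection formula, $|r_k\Gamma(1-\nu_k)|^2e^{\pi\chi_k}/2\pi$ equals $1$ for $k\in\K$ and $\chi_k$ for $k\notin\K$. With $W_k=e^{i\vartheta_{kj}}\prod_{l\ne k}A_{kl}^{-\Re\nu_l}$, this means
\begin{align*}
&Z_{kk}=W_k,\qquad Z_{-k,-k}=\O(x^{-1})&&(k\in\K),\\
&Z_{\pm k,\pm k}=\Bigl(\frac{\chi_k}{16s_k^3x}\Bigr)^{1/2}W_k^{\pm1}&&(k\notin\K).
\end{align*}
To an index set $\mathcal I$ attach numbers $m_k$ by letting $m_k+\Re\nu_k$ be $\pm1$ if $\pm k\in\mathcal I$, and $0$ otherwise. Summing the minors, we get
\[
\det(I+Z)=\prod_{k,l\in\K,\ k<l}A_{kl}^{-1/4}\cdot\exp\Bigl(\frac i2\sum_{k\in\K}\vartheta_{kj}\Bigr)\,\tau_j+\O(x^{-1}),
\]
and the same formula for $Z'$ with $j-1$ in place of $j$. The two prefactors are bounded above and below in $\mathbb S$, and their ratio is $\prod_{k\in\K}\eta_k$. So \eqref{R0} and \eqref{det} give
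\[
h_j\bigl(\tau_{j-1}+\O(x^{-1})\bigr)=\varsigma\bigl(\tau_j+\O(x^{-1})\bigr)
\]
at all large regular $x$. By the identity theorem this holds throughout $\mathbb S$.

It remains to see that the brackets do not vanish identically. Fix $B_0$ large; we may assume $B>B_0$. On the line $\Im x=B_0$, for large $\Re x$, the term of \eqref{tau} with all $m_k=-\Re\nu_k$ is bounded below and is at least twice the sum of the others in modulus. Hence $\tau_j$ is bounded away from zero there. This proves Theorem \ref{thm2}(i).

\subsection{The Exceptional Monodromy Data}

We now prove Theorem \ref{thm2}(ii). Let $h$ be the given solution, and let $\tilde h$ be the solution in $\M^\circ$ with the given parameters $\varsigma,r_k$.

The functions $\tau_j$ are bounded in $\mathbb S$. By the last paragraph, their translates have subsequential limits which are not identically zero. So there are real $x_m\to\infty$ such that all $|\tau_j|$ are bounded below on intervals of a fixed length centred at $x_m$. On these intervals $w_j-\tilde w_j\to0$, and the signs of $h_j$ and $\tilde h_j$ agree. By \eqref{toda}, $x^{-1}(x(w_j-\tilde w_j)_x)_x\to0$, and hence $(w_j-\tilde w_j)_x\to0$. After passing to a subsequence, the matrices $L(\zeta,x_m)$ of the two solutions therefore have a common limit $L_\infty(\zeta)$.

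For $\tilde h$, the system \eqref{system} shows that the $X_l$ are bounded along $x_m$. By \eqref{cauchy}, the vectors $y=e^{-x\theta}\psi$ converge near $\zeta=1$, along a further subsequence, to a holomorphic $y_\infty\not\equiv0$. Passing to the limit in $x^{-1}\zeta y_\zeta=(\zeta+\zeta^{-1}-L)y$ shows that $\zeta+\zeta^{-1}$ is an eigenvalue of $L_\infty(\zeta)$. By analytic continuation and the cyclic symmetry, the eigenvalues of $L_\infty(\zeta)$ are
\begin{equation}\label{eig}
\omega^a\zeta^{-1}+\omega^{-a}\zeta,\qquad0\le a\le n.
\end{equation}

Suppose that $D_k=0$ for $h$, where $1\le k\le n$. Then some non-zero $\phi$ in the span of $\psi,\dots,T^{k-1}\psi$ is orthogonal to that span. Consider the ray $\zeta=\eta_{k-1}\varrho$, $\varrho>0$, and put
\[
s=\varrho-\varrho^{-1},\qquad\lambda=\cos\frac{\pi k}N,\qquad\lambda_a=\cos\frac{\pi(k-1-2a)}N.
\]
We have $\lambda_a>\lambda$ for $0\le a<k$ and $\lambda_a<\lambda$ for $k\le a\le n$. By \eqref{atinf} and \eqref{at0}, the function $f=e^{x\lambda s}\phi$ tends to $0$ as $s\to\pm\infty$. It solves
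\[
f_s=x\,\mathcal A(s)f,\qquad\mathcal A=\lambda-\frac L{\varrho+\varrho^{-1}}.
\]
Along $x_m$, the matrices $\mathcal A$ converge uniformly on $\R$, and $\mathcal A$, $\mathcal A_s$ are uniformly bounded. By \eqref{eig}, the eigenvalues of the limit have real parts $\lambda-\lambda_a\ne0$.

We use the following result \cite[Lecture 6]{Cop}. If $\|\mathcal A\|\le K$ on $\R$, the eigenvalues of $\mathcal A$ stay at distance at least $c>0$ from $i\R$, and $\|\mathcal A'\|$ is sufficiently small in terms of $K$, $c$ and the dimension, then $f'=\mathcal Af$ has an exponential dichotomy on $\R$. In particular it has no non-zero bounded solution. In the variable $x_ms$ this applies for large $m$, and gives a contradiction. The proof of Theorem \ref{thm2} is complete.

\section{Asymptotics near $x=0$ and Connection Formulae}

\subsection{Solutions Regular near $x=0$}

Write the equation for $w_j$ as $x^{-1}(x(w_j)_x)_x=\mathcal F_j(w)$, and put $y_j=w_j-\gamma_j\ln x-\rho_j$. Since $\gamma_j-\gamma_{j+1}<1$, for bounded $y$ both $x\mathcal F_j$ and its $y$-derivatives are $\O(x^{c-1})$ with some $c>0$. So the equation together with \eqref{zero} is equivalent to
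\[
y_j(x)=\int_0^xs\ln(x/s)\,\mathcal F_j(w(s))\,ds.
\]
This is a contraction on a short interval $(0,x_1)$. We get existence and uniqueness, and also $x(w_j)_x\to\gamma_j$. Thus $g\to\diag(\gamma_j)$ and $b\to0$ in \eqref{ueq} as $x\to0$.

\subsection{Their Monodromy Data}

The sequence $\sigma_m=m+\gamma_m$, $m\in\Z$, is strictly increasing. The operator $T$ acts on the values at $\xi=1$ of solutions of \eqref{ueq} by a matrix which is continuous in $(g,b)$. Its eigenvalues do not depend on $x$, so by Lemma \ref{sub}(3) they are the distinct numbers $z_j$. Let $u=\sum_ju^{[j]}$ be the decomposition into eigenvectors. These are mutually orthogonal, so
\[
c_k=\sum_j\hat\mu_jz_j^k,\qquad\hat\mu_j=\langle Hu^{[j]},Hu^{[j]}\rangle,
\]
and $\hat\mu_j$ does not depend on $x$. We must show that $\hat\mu_j=\mu_j$.

The relation $Tu^{[j]}=z_ju^{[j]}$ gives an expansion $u^{[j]}=\sum_{m\in\Z}f_m\xi^{m-\sigma_j}\e_m$, and \eqref{ueq} becomes
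\[
(m-\sigma_j+g_m)f_m+b_mf_{m+1}+f_{m-1}=0.
\]
Put $a_m=|f_m|\,|h_m|^{1/2}x^{m-\sigma_j}$. Averaging the pairing over $|\zeta|=1$, and using the recurrence, we get
\[
\hat\mu_j=\frac1N\sum_m\epsilon_ma_m^2,\qquad|m-\sigma_j+g_m|\,a_m\le|b_m|^{1/2}a_{m+1}+|b_{m-1}|^{1/2}a_{m-1}.
\]
For $m\ne j$ and small $x$, the factor $|m-\sigma_j+g_m|$ is uniformly bounded below. Hence $\sum_{m\ne j}a_m^2=o(1)\sum_ma_m^2$, and
\begin{equation}\label{muhat}
\hat\mu_j=\frac{\epsilon_je^{2\rho_j}}N\lim_{x\to0}|f_j|^2.
\end{equation}

Both $u$ and the spectral projections of $T$ are continuous in $(g,b)$. So the limit of $f_j$ is its value for the system with $g=\diag(\gamma_j)$ and $b=0$. For that system the components of $u$ are
\[
u_l(\xi)=\frac{(2\pi)^{-n/2}N^{-1/2}}{2\pi i}\int\prod_{m=l-n}^{l}\Gamma\Bigl(\frac{s-\sigma_m}N\Bigr)\Bigl(\frac\xi N\Bigr)^{l-s}ds,
\]
where the path is a vertical line to the right of the poles. Indeed, this expression is $N$-periodic in $l$, and the functional equation of $\Gamma$ gives $\xi u_l'+\gamma_lu_l+\xi u_{l-1}=0$. The normalization $u_l\sim e^{-\xi}$ follows from Barnes' formula \cite[\S5.7]{Luke}: if $\sum_0^n\beta_m=n/2$, then
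\[
\frac1{2\pi i}\int\prod_{m=0}^n\Gamma(\beta_m+t)\,y^{-Nt}dt\sim(2\pi)^{n/2}N^{-1/2}e^{-Ny},\qquad y\to+\infty.
\]
All poles of the integrand are simple. For $l=j$, the residue at $s=\sigma_j$ gives
\[
f_j=(2\pi)^{-n/2}N^{1/2+\gamma_j}\prod_{l=1}^n\Gamma\Bigl(\frac{\sigma_j-\sigma_{j-l}}N\Bigr).
\]
With \eqref{muhat} this proves \eqref{mu}. The formulae \eqref{conn} follow from the Cauchy--Binet identity.

\subsection{Completeness}

Suppose that $T$ has $N$ distinct eigenvalues of modulus one. List all real $\sigma$ for which $e^{2\pi i\sigma/N}$ is an eigenvalue as an increasing sequence $(\sigma_m)_{m\in\Z}$. Then $\sum_0^n\sigma_m\equiv Nn/2$ mod $N$, and a shift of the labels by one changes this sum by $N$. So exactly one labelling gives $\sum_0^n\gamma_m=0$, where $\gamma_m=\sigma_m-m$.

We have $c_k=\sum\mu_jz_j^k$ with real $\mu_j\ne0$, and \eqref{mu} determines $\epsilon_j$ and $\rho_j$. By the reflection formula,
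\[
1=|D_N|=\prod_j|\mu_j|\prod_{j<l}|z_j-z_l|^2=e^{2\sum\rho_j}.
\]
So $(\epsilon,\gamma,\rho)$ is admissible, and by Theorem \ref{thm1}(i) the solution \eqref{zero} is the given one. This completes the proof of Theorem \ref{thm3}.

\begin{proof}[Proof of Corollary \ref{cor1}]
The energy $\mathcal E=\frac12\sum(w_j)_x^2+\sum e^{2(w_{j+1}-w_j)}$ satisfies $-2\mathcal E/x\le\mathcal E_x\le0$, so the solution has no singularities on $\R_{>0}$. With $h_j=e^{2w_j}$ the form is positive definite. Thus $T$ is unitary with a cyclic vector, and Theorem \ref{thm3} applies. By section \ref{manifold}, $\M_{N,0}$ is the set where $\varsigma=1$ and all $|r_k|<1$. There $\K$ is empty and
\[
\tau_j=1+2\sum_k\Bigl(\frac{\chi_k}{16s_k^3x}\Bigr)^{1/2}\cos\vartheta_{kj}+\O(x^{-1}).
\]
Taking the logarithm of \eqref{main} gives the result.
\end{proof}

\appendix

\section{The Partner Equation of Type $A_2$}

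Here we prove Corollary \ref{cor2}. Let $h=(-e^{2v_0},1,-e^{-2v_0})$, so that $D_3=1$, and define $\Delta\e_j=\e_{2-j}$. Since $\Delta H\Delta=H^{-1}$ and $\Delta\Pi\Delta=\Pi^{-1}$, the antilinear map
\[
(\iota\phi)(\zeta)=H\Delta\,\overline{\phi(e^{-i\pi}/\bar\zeta)}
\]
preserves the solutions of the $\zeta$-equation. It satisfies
\[
\langle\iota\phi_1,\iota\phi_2\rangle=\overline{\langle\phi_1,\phi_2\rangle},\qquad T\iota=\omega^2\iota T.
\]
On the ray $\arg\zeta=\pi$ we have $\iota\psi\sim e^{x/\zeta}\one$ as $\zeta\to0$. So \eqref{at0} gives $\langle\iota\psi,T^a\psi\rangle=\delta_{a0}$ for $a=0,1,2$. By Cramer's rule,
\[
D_1=c_0=\langle\iota\psi,\iota\psi\rangle=D_2/D_3=D_2.
\]
If this number were zero, then $c_0=c_1=0$ and $D_3=0$. So the data lie in $\M^\circ$, and $(\kappa_0,\kappa_1,\kappa_2)=(c_0,1,1/c_0)$. The signature is $(1,2)$, so $c_0<0$. Hence $\K=\{1,2\}$, $\varsigma=-1$ and $\chi_1=\chi_2$.

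Moreover, $\iota\psi=c_0\psi_2^+$, and $T^3\psi-\psi$ lies in the span of $T\psi$ and $T^2\psi$. Therefore $\omega^2\bar c_1=\langle T\iota\psi,\iota\psi\rangle=c_0\bar r_2$. As $r_1=-c_1/c_0$, this says $r_2=-\omega r_1$, and we may take $\vartheta_2=\vartheta_1+\pi/3$. With $A_{12}=\frac14$ and $\vartheta=-\vartheta_1-\pi/6$, formula \eqref{tau} becomes
\[
\tau_0=\sqrt2\,(1+\sin\vartheta),\qquad\tau_{-1}=\sqrt2\,(2-\sin\vartheta).
\]
This proves the asymptotic formula, and it holds in a narrow half-strip about the real axis.

By Rouch\'e's theorem, $h_0$ has exactly two zeros near each large root of $\sin\vartheta=-1$, and no other large real zeros. Comparing the poles on the two sides of \eqref{toda} shows that every zero of $h_0$ is double. So the two zeros coincide, and they are real by symmetry. At this point $(h_0)_x=0$, and Cauchy's estimate for the error term gives $\cos\vartheta=\O(x^{-1})$. This proves the last assertion.

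\begin{rem}
On substituting $c_0=3A^\R$ and $c_1=3\omega(x^\R-iy^\R)$, our $\vartheta$ becomes the phase derived in \cite[section 3]{II} in terms of the parameter $\omega(x^\R+iy^\R)/A^\R$. To match the statement of \cite[Theorem 1.2]{II}, the term $\arg(x^\R+iy^\R)$ there should be read as $\arg\bigl((x^\R+iy^\R)/A^\R\bigr)$. The two differ by $\pi$ because $A^\R<0$.
\end{rem}

\end{document}
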